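\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathrm e}\newcommand{\id}{\mathrm{id}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}
\title{{\sl A short proof of the KAM theorem for\\ contact Hamiltonian systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Tong, Li and Zhao on Legendrian tori with prescribed frequency in analytic contact Hamiltonian families. Their Newton iteration is replaced by a differential equation that deforms the Hamiltonian into its normal form. In suitable time-dependent weights this equation is hyperbolic, and one contraction yields the whole deformation, the external parameters and the mean damping. The argument applies to finitely and to countably many angles. Its estimates are uniform over all real values of the damping parameter, and the dependence on that parameter is Lipschitz. It also shows that the spatial composition hypothesis of the infinite-dimensional theorem can be dropped.
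\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns invariant Legendrian tori of analytic contact Hamiltonian systems. The basic phase space is $T^*\T^n\times\R$, where $\T^n=\R^n/(2\pi\Z)^n$, and the contact form is $\alpha=dz-p\cdot dq$. In the coordinates $(q,p,z)$, a Hamiltonian $H$ generates the vector field
\begin{equation}\label{eq:field}
 X_H=\bigl(H_p,\ -H_q-pH_z,\ p\cdot H_p-H\bigr).
\end{equation}
Write $R=O_2$ if $R$ and its first derivatives in $(p,z)$ vanish on $\{p=z=0\}$. For a Hamiltonian $\omega\cdot p+\beta z+O_2$, this set is an invariant Legendrian torus with flow $\dot q=\omega$.

Tong, Li and Zhao \cite{TLZ} proved that such a torus survives in the family
\begin{equation}\label{eq:family}
 H_{\xi,e,\lambda,\varepsilon}
 =\xi\cdot p+\lambda z+R_0(q,p,z)+\varepsilon P(q,p,z)-e,
 \qquad R_0=O_2 .
\end{equation}
Given a Diophantine $\omega$, a real $\lambda$ and a small $\varepsilon$, they find parameters $\xi,e$ and a contact embedding $\Phi$ with
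\begin{equation}\label{eq:target}
 \Phi^*\alpha=\rho\alpha,\qquad
 \rho^{-1}H_{\xi,e,\lambda,\varepsilon}\circ\Phi
 =\omega\cdot p+\beta z+R_*,\qquad R_*=O_2 .
\end{equation}
Their bounds are uniform for $\lambda$ in a compact interval, which may contain zero. They obtain the same conclusion for countably many angles, under an additional hypothesis on compositions with affine contact maps.

We reprove both results in full, as Theorems~\ref{thm:main} and~\ref{thm:infinite}. The only tools taken from analysis are Cauchy's estimate, the contraction principle and the ordinary inverse function theorem.

\subsection{Relation to earlier work}

The two theorems are due to \cite{TLZ}. From that paper we also take the form \eqref{eq:affine} of $\Phi$, the integral formulas for its coefficients, the way the torus is read off from \eqref{eq:target}, and the observation that real damping cannot decrease a divisor. The proof in \cite{TLZ}, the only one we know, is a quadratic iteration. Each step solves three coupled homological equations, inverts a parameter matrix that depends on all previous transformations, estimates a flow and a composition, and restores the domain. Continuity in $\lambda$ needs a further induction, and infinite dimensions need a second iteration. None of these steps occurs here.

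Adjusting $\xi$ and $e$ is an instance of Moser's modifying terms \cite{Moser}. Other treatments of such normal forms, by Newton's method or by hard inverse function theorems, include \cite{Wagener,Massetti}. Conformally symplectic systems are studied in \cite{CCL}.

Our method combines several known ideas. Deforming a Hamiltonian by an equation $\partial_tH=\{F,H\}$, with $F$ obtained from $H$ by a linear operator, is Treschev's continuous averaging \cite{TZ,Treschev}. It has been used for the Bruno--R\"ussmann and Siegel--Bruno theorems at an equilibrium \cite{Treschev2,Chernyshev}. The closest precedent for our estimates is the work of De Simone and Kupiainen \cite{DK}. They prove the KAM theorem for $\ddot\theta=-\varepsilon\nabla v(\theta)$ by a Picard iteration for the Polchinski equation, with a shrinking strip and with exponential time weights that depend on the Taylor order. Their unknown is a functional on a space of torus maps, and resonances are controlled by Ward identities. Our unknown is the Hamiltonian itself, and no cancellations are needed.

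Removing only a fraction of the low Fourier modes at a time comes from R\"ussmann \cite{Russmann} and P\"oschel \cite{PoschelR}, and our equation can be viewed as a continuous limit of their scheme. Integrating some components forward and the others backward is the Lyapunov--Perron method. It was used in Wiener algebras by Duchon and Robert \cite{DR}, and KAM tori appear on a stable manifold in Koch's renormalization \cite{Koch}. A different fixed point approach, paradifferential and in finite regularity, is given in \cite{AS}. The spatial weights, and their use in estimating brackets, are P\"oschel's \cite{Poschel1990}. Our contribution is the choice of damping and weights in \eqref{eq:chi} and \eqref{eq:weight}, which reduces the small divisor problem to one bounded bilinear map.

\subsection{Proof outline and organization}

We look for a path $H^t=\omega\cdot p+\beta z+f(t)$, $t\ge0$, that solves $\partial_tH^t=\{F^t,H^t\}$. The generator $F^t$ is affine in $(p,z)$. It is chosen to damp the nonzero Fourier modes of the first jet of $f$, up to a cutoff that grows with $t$. The modes beyond the cutoff decay in norm because the strip shrinks. The averages of the first jet cannot be damped, so we integrate them backward from the value zero at $t=\infty$. Their values at $t=0$ then determine $\xi$, $e$ and $\beta$.

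We require the terms of degree $0$, $1$ and $\ge2$ in $(p,z)$ to be of size $\ee^{-2t}$, $\ee^{-t}$ and $1$. With these rates every bracket gains a factor $\ee^{-t}$, which pays for the small divisors.

Section~\ref{sec:main} states the theorems. Section~\ref{sec:brackets} estimates brackets and divisors. Section~\ref{sec:flow} constructs $H^t$, and Section~\ref{sec:embedding} integrates $X_{F^t}$ to obtain $\Phi$, which proves the finite-dimensional theorem. Section~\ref{sec:infinite} supplies the norms in which the same proof works for countably many angles.

\section{Analytic frameworks and persistence theorems}\label{sec:main}

\subsection{Finite-dimensional notation}

Put $y=(p,z)$. Integer vectors carry the norm $|k|=\sum_i|k_i|$, and all other vectors carry the maximum norm. Let
\[
 \T^n_s=\{q\in\C^n/(2\pi\Z)^n:|\operatorname{Im}q|<s\},\qquad
 D_{s,r}=\T^n_s\times\{|y|<r\}.
\]
A holomorphic map is called real if it is real at real points. The angular average is $\av{\cdot}$, and $x_+=\max\{x,0\}$. We assume that $\omega\in\R^n$ satisfies
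\begin{equation}\label{eq:dio}
 |k\cdot\omega|\ge\gamma|k|^{-\tau}\quad(0\ne k\in\Z^n),
 \qquad\gamma>0,\quad\tau>n-1 .
\end{equation}
Constants $C$ depend only on $n,\gamma,\tau$, the initial widths $s_0,r_0$, and bounds for $R_0$ and $P$. In particular, they do not depend on $\lambda$, $\varepsilon$ or $t$.

\subsection{The finite-dimensional persistence theorem}

\begin{theorem}[{cf.\ \cite[Theorem 2.1]{TLZ}}]\label{thm:main}
Assume \eqref{eq:dio}. Let $R_0=O_2$ and $P$ be real, bounded and holomorphic on $D_{s_0,r_0}$. There are $s_*\in(0,s_0)$, $r_*\in(0,r_0)$ and $\varepsilon_*,C>0$ with the following property. For every $\lambda\in\R$ and every real $|\varepsilon|<\varepsilon_*$ there exist $\xi\in\R^n$, $e,\beta\in\R$ and real holomorphic functions $Q-\id$, $\rho$, $U$ on $\T^n_{s_*}$ such that, with $H=H_{\xi,e,\lambda,\varepsilon}$:
\begin{enumerate}
\item[\rm(i)] $DQ$ is invertible and $\rho\ne0$ on $\T^n_{s_*}$. On $\T^n$, $\rho$ is positive and $Q$ is an analytic diffeomorphism homotopic to the identity.
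\item[\rm(ii)] The map
\begin{equation}\label{eq:affine}
 \Phi(q,p,z)=\bigl(Q,\ DQ^{-T}[\rho p+DU+zD\rho],\ U+\rho z\bigr)
\end{equation}
is a holomorphic embedding of $D_{s_*,r_*}$ into $D_{s_0,r_0}$ and satisfies \eqref{eq:target}.
\item[\rm(iii)] $|\xi-\omega|+|e|+|\beta-\lambda|+\|\Phi-\id\|_{C^2(D_{s_*,r_*})}+\|\rho-1\|_{C^2(\T^n_{s_*})}\le C|\varepsilon|$.
\item[\rm(iv)] The map $K=\Phi(\cdot,0,0)$ satisfies
\[
 X_H\circ K=DK\,\omega,\qquad K^*\alpha=0,\qquad H\circ K=0,\qquad
 \beta=\av{H_z\circ K}.
\]
It maps $\T^n$ onto the graph of $j^1\mathfrak u=(\id,D\mathfrak u,\mathfrak u)$, where $\mathfrak u=U\circ Q^{-1}$ is real analytic.
\item[\rm(v)] For fixed $\varepsilon$, the objects $\xi,e,\beta,\Phi,\rho$ are Lipschitz functions of $\lambda$ in the norms of {\rm(iii)}.
\end{enumerate}
\end{theorem}

\subsection{Spatial structure and the infinite-dimensional theorem}

We use the setting of \cite{Poschel1990,TLZ}. Let $\mathcal I$ be countable. Let $\mathcal S$ be a family of finite subsets that covers $\mathcal I$, contains $\varnothing$, and is closed under finite unions and intersections. Its members, called blocks, have weights with
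\begin{equation}\label{eq:blocks}
 [\varnothing]=0,\qquad [A]\le[B]\ \text{ if }A\subseteq B,\qquad
 [A\cup B]+[A\cap B]\le[A]+[B].
\end{equation}
For $i\in\mathcal I$, and for a finitely supported $k\in\Z^{\mathcal I}$, let $[i]$ and $[k]$ be the infima of the weights of the blocks containing $i$ and $\operatorname{supp}k$, respectively.

Fix $w\ge0$. Angular displacements lie in $V=\ell^\infty(\mathcal I)$, and momenta lie in the space $P_w$ with norm $|p|_w=\sum_i\ee^{w[i]}|p_i|$. Gradients and transposes refer to the pairing $p\cdot v=\sum_ip_iv_i$. Put $E=V\times P_w\times\C$ and $|y|=\max\{|p|_w,|z|\}$. The real torus is $\T^{\mathcal I}=\ell^\infty(\mathcal I;\R)/2\pi\ell^\infty(\mathcal I;\Z)$. The domains $\T^{\mathcal I}_s$ and $D_{s,r}$ are defined as before, and derivatives are Fr\'echet derivatives. Hamiltonians are series
\[
 J=\sum_{A\in\mathcal S}\sum_{k\in\Z^A}J_{A,k}(p_A,z)\ee^{ik\cdot q},\qquad
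 |J|_{m,s,r}=\sum_{A,k}\ee^{m[A]+s|k|}\sup_{|y|<r}|J_{A,k}|,
\]
with holomorphic coefficients, and $\av J=\sum_AJ_{A,0}$. The frequency $\omega\in V$ is real and satisfies
\begin{equation}\label{eq:nonres}
 |k\cdot\omega|\ge\frac{\gamma}{\Delta([k])\Delta(|k|)}\quad(k\ne0),\qquad
 \int_1^\infty\frac{\log\Delta(x)}{x^2}\,dx<\infty,
\end{equation}
where $\gamma>0$ and $\Delta:[0,\infty)\to[1,\infty)$ is nondecreasing.

A function of $q$ with values in a Banach space has a \emph{spatial expansion of width $s$} if it equals $\sum_{A,k}g_{A,k}\ee^{ik\cdot q}$ with $\sum_{A,k}\ee^{s([A]+|k|)}\|g_{A,k}\|<\infty$. The expansion is \emph{local} if each $g_{A,k}$ is a vector supported in $A$, or a matrix supported in $A\times A$.

\begin{theorem}[{cf.\ \cite[Theorem 2.2]{TLZ}}]\label{thm:infinite}
Assume \eqref{eq:blocks} and \eqref{eq:nonres}, and let $m_0>w$. Let $R_0=O_2$ and $P$ be real, with $|R_0|_{m_0,s_0,r_0}+|P|_{m_0,s_0,r_0}<\infty$. Then the conclusions of Theorem~\ref{thm:main} hold on $\T^{\mathcal I}$, with real $\xi\in V$, with Banach operator norms in {\rm(iii)}, and with $D\mathfrak u$ taking values in $P_w$.

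Moreover, $|R_*|_{m_*,s_*,r_*}<\infty$ for some $m_*>w$. The functions $\rho$ and $U$ have spatial expansions of width $s_*$, and
\[
 Q-\id\in V,\quad DU,D\rho\in P_w,\quad
 DQ^{\pm1}-I\in\mathcal L(V),\quad DQ^{\pm T}-I\in\mathcal L(P_w)
\]
have local ones. The operators $D\Phi$ and $(D\Phi)^{-1}$ have spatial expansions of width $s_*$, whose coefficients are bounded $\mathcal L(E)$-valued functions of $|y|<r_*$.
\end{theorem}

\begin{remark}
In \cite{TLZ}, the parameter $\lambda$ is confined to $[-\Lambda,\Lambda]$ and the dependence on it is shown to be continuous. The infinite-dimensional theorem there also assumes the composition property of \cite[Remark 2.3]{TLZ}. Taking $\mathcal I$ finite and all weights zero in Theorem~\ref{thm:infinite} extends Theorem~\ref{thm:main} to Bruno--R\"ussmann frequencies.
\end{remark}

\section{Contact brackets and uniform divisor estimates}\label{sec:brackets}

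\subsection{Modes and brackets}

The contact bracket is
\begin{equation}\label{eq:bracket}
 \{F,J\}=X_FJ+F_zJ
 =F_p\cdot J_q-F_q\cdot J_p+(p\cdot F_p-F)J_z-(p\cdot J_p-J)F_z .
\end{equation}
A \emph{mode} is a pair $\mu=(k,j)\in\Z^n\times\mathbb N_0$, and its size is $|\mu|=1+|k|+j$. Let $\mathcal P_\mu$ be the space of functions $J=\phi(y)\ee^{ik\cdot q}$, where $\phi$ is a homogeneous polynomial of degree $j$, with norm $|J|=\sup_{|y|\le1}|\phi|$. The Fourier--Taylor series of a Hamiltonian is written $J=\sum_\mu J_\mu$ with $J_\mu\in\mathcal P_\mu$.

A mode with $j\le1$ is called \emph{mean} if $k=0$, and \emph{oscillating} if $k\ne0$. We write $\overline J$ for the sum of the two mean components of $J$. For $F\in\mathcal P_\mu$, Euler's identity and \eqref{eq:bracket} give
\begin{equation}\label{eq:eigen}
 \{F,\omega\cdot p+\beta z\}=-\bigl(ik\cdot\omega+(1-j)\beta\bigr)F .
\end{equation}
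The bracket maps $\mathcal P_{\mu'}\times\mathcal P_{\mu''}$ into $\mathcal P_{\mu'*\mu''}$, where
\[
 \mu'*\mu''=(k'+k'',\ j'+j''-1).
\]
If $j'=j''=0$ the bracket vanishes, and we omit such pairs.

\begin{lemma}\label{lem:bracket}
Let $\mu'$ be oscillating and $\mu=\mu'*\mu''$. Then $|\mu|\le|\mu'|+|\mu''|$, and
\[
 |\{F,J\}|\le18|\mu'|^2|\mu|\,|F|\,|J|
 \qquad(F\in\mathcal P_{\mu'},\ J\in\mathcal P_{\mu''}).
\]
\end{lemma}

\begin{proof}
The first inequality is immediate. If $F$ and $J$ have polynomial parts $\phi$ and $\psi$, then that of $\{F,J\}$ is
\begin{equation}\label{eq:polynomial}
 i(k''\cdot\phi_p)\psi-i(k'\cdot\psi_p)\phi
 +(p\cdot\phi_p-\phi)\psi_z-(p\cdot\psi_p-\psi)\phi_z .
\end{equation}
On the unit ball, $\|D\phi\|\le|F|$ because $j'\le1$. Also $\|D\psi\|\le3j''|J|$, by Cauchy's estimate on discs of radius $1/j''$ when $j''\ge1$. Hence \eqref{eq:polynomial} is bounded by $9(1+|k'|)(1+|k''|+j'')|F||J|$. Since $|k''|\le|k|+|k'|$ and $j''\le j+1$, we have $1+|k''|+j''\le|\mu|+|\mu'|\le2|\mu||\mu'|$.
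\end{proof}

\subsection{A moving cutoff}

Put $\delta=\min\{1,s_0\}/6$. The next lemma is the only place where \eqref{eq:dio} enters.

\begin{lemma}\label{lem:sigma}
There are a continuous function $\sigma:[0,\infty)\to(0,1/3]$ with $\int_0^\infty\sigma\le\delta$ and a constant $M$ such that
\[
 1+|k\cdot\omega|^{-2}\le M\sigma(t)^3\ee^{t/2}
\]
for every oscillating mode with $\sigma(t)|\mu|<3$.
\end{lemma}

\begin{proof}
Take $\sigma(t)=\nu\delta\ee^{-\nu t}$ with $\nu=1/(4\tau+6)$. For $0<|k|<3/\sigma$, condition \eqref{eq:dio} gives $\sigma^{-3}(1+|k\cdot\omega|^{-2})\le C\sigma^{-2\tau-3}$. The right side is a constant multiple of $\ee^{t/2}$.
\end{proof}

For an oscillating mode and $\beta\in\R$, define a damping rate and a multiplier by
\begin{equation}\label{eq:chi}
 \chi_\mu(t)=\bigl(3-\sigma(t)|\mu|\bigr)_+,\qquad
 G^\beta_\mu(t)=\frac{\chi_\mu(t)}{ik\cdot\omega+(1-j)\beta}.
\end{equation}
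For all other modes put $\chi_\mu=G^\beta_\mu=0$. Since $\beta$ is real, the denominator has modulus at least $|k\cdot\omega|$. Moreover, $\chi_\mu(t)=0$ unless $|\mu|<3/\sigma(t)$. Lemma~\ref{lem:sigma} therefore gives, for all $\beta,\beta'\in\R$,
\begin{equation}\label{eq:G}
 |\mu|^2|G^\beta_\mu|\le27M\sigma\ee^{t/2},\qquad
 |\mu|^2|G^\beta_\mu-G^{\beta'}_\mu|\le27M\sigma\ee^{t/2}|\beta-\beta'|.
\end{equation}

\section{The normalizing deformation and the parameters}\label{sec:flow}

Let $\mathcal A_s$ be the space of scalar or vector functions $g=\sum_kg_k\ee^{ik\cdot q}$ with $\|g\|_s=\sum_k|g_k|\ee^{s|k|}<\infty$. The scalar ones form a Banach algebra. This section proves the following statement.

\begin{proposition}\label{prop:flow}
There are $r\in(0,r_0)$ and $\varepsilon_*>0$ such that, for $\lambda\in\R$ and $|\varepsilon|<\varepsilon_*$, there exist real $\xi,e,\beta$ and real holomorphic Hamiltonians $H^t$, $F^t$ on $D_{3\delta,r}$, $t\ge0$, with these properties.
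\begin{enumerate}
\item[\rm(a)] $H^t$ is $C^1$ jointly in $(t,q,y)$, and
\[
 \partial_tH^t=\{F^t,H^t\},\qquad H^0=H_{\xi,e,\lambda,\varepsilon}.
\]
As $t\to\infty$, $H^t$ converges uniformly to $\omega\cdot p+\beta z+R_*$, with $R_*=O_2$.
\item[\rm(b)] $F^t=a_t(q)+b_t(q)\cdot p+c_t(q)z$, where $a,b,c$ are continuous curves in $\mathcal A_{4\delta}$, and
\[
 |\xi-\omega|+|e|+|\beta-\lambda|
 +\sup_{t\ge0}\ee^{t/2}\bigl(\|a_t\|_{4\delta}+\|b_t\|_{4\delta}+\|c_t\|_{4\delta}\bigr)
 \le C|\varepsilon|.
\]
In these norms, $\xi,e,\beta,a,b,c$ are Lipschitz in $\lambda$.
\end{enumerate}
\end{proposition}

We shall take
\begin{equation}\label{eq:ansatz}
 H^t=\omega\cdot p+\beta z+\sum_\mu f_\mu(t),\qquad
 F^t=\sum_\mu G^\beta_\mu(t)f_\mu(t).
\end{equation}
In view of \eqref{eq:eigen}, the system to be solved is
\begin{equation}\label{eq:system}
 \dot f_\mu=-\chi_\mu f_\mu+Z^\beta_\mu(f,f),\qquad
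 Z^\beta_\mu(f,g):=\sum_{\mu'*\mu''=\mu}\{G^\beta_{\mu'}f_{\mu'},g_{\mu''}\}.
\end{equation}

\subsection{Weights and the bilinear estimate}

Let $0<r\le\min\{1,r_0/6\}$, to be fixed below. Set
\begin{equation}\label{eq:weight}
 s(t)=4\delta+\int_t^\infty\sigma,\qquad
 W_\mu(t)=r^{j-1}\exp\bigl(s(t)|\mu|+(2-j)_+t\bigr).
\end{equation}
Thus $4\delta\le s(t)\le5\delta$. The rate at which the weighted component $W_\mu f_\mu$ is damped in \eqref{eq:system} is
\[
 \kappa_\mu=\chi_\mu-\dot W_\mu/W_\mu=\chi_\mu+\sigma|\mu|-(2-j)_+ .
\]

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[\rm(a)] If $\mu'$ is oscillating, then $W_{\mu'*\mu''}\le\ee^{-t}W_{\mu'}W_{\mu''}$.
\item[\rm(b)] For mean modes $\kappa_\mu\le-\sigma|\mu|/3$. For all other modes $\kappa_\mu\ge\sigma|\mu|/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mu=\mu'*\mu''$. Then $j-1=(j'-1)+(j''-1)$ and $|\mu|\le|\mu'|+|\mu''|$. Since $j'\le1$,
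\[
 (2-j)_+\le(1-j')+(2-j'')_+=(2-j')_++(2-j'')_+-1 .
\]

(b) If $j\ge2$, then $\kappa_\mu=\sigma|\mu|$. If $\mu$ is oscillating, then $\kappa_\mu\ge\max\{3,\sigma|\mu|\}-2\ge\sigma|\mu|/3$. If $\mu$ is mean, then $\sigma|\mu|\le2/3$, so $\kappa_\mu\le-1/3\le-\sigma|\mu|/3$.
\end{proof}

Let $\mathcal X$ be the real Banach space of families $f=(f_\mu)$ of continuous curves $f_\mu:[0,\infty)\to\mathcal P_\mu$ such that $f_{(k,j)}$ and $f_{(-k,j)}$ are complex conjugate at real points, and
\[
 \|f\|=\sum_\mu\|f\|_\mu<\infty,\qquad
 \|f\|_\mu=\sup_{t\ge0}W_\mu(t)|f_\mu(t)|.
\]
Following the signs in Lemma~\ref{lem:weights}(b), we integrate the mean modes backward and the others forward:
\[
 B_\beta(f,g)_\mu(t)=
 \begin{cases}
 \displaystyle-\int_t^\infty Z^\beta_\mu(f,g)(u)\,du,&\mu\text{ mean},\\[3mm]
 \displaystyle\int_0^t\ee^{-\int_u^t\chi_\mu}Z^\beta_\mu(f,g)(u)\,du,&\text{otherwise}.
 \end{cases}
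\]

\begin{lemma}\label{lem:bilinear}
There is a constant $L\ge1$, independent of $r$, such that for all real $\beta,\beta'$ the bilinear maps $B_\beta:\mathcal X\times\mathcal X\to\mathcal X$ satisfy
\[
 \|B_\beta\|\le L,\qquad\|B_\beta-B_{\beta'}\|\le L|\beta-\beta'|.
\]
\end{lemma}

\begin{proof}
Put $d_\mu=\sum_{\mu'*\mu''=\mu}\|f\|_{\mu'}\|g\|_{\mu''}$, so that $\sum_\mu d_\mu\le\|f\|\|g\|$. Apply Lemma~\ref{lem:bracket}, Lemma~\ref{lem:weights}(a) and \eqref{eq:G} to each term of $Z^\beta_\mu$. With $L=\max\{1,3\cdot18\cdot27M\}$ we obtain
\begin{equation}\label{eq:Z}
 W_\mu\,|Z^\beta_\mu(f,g)|\le\tfrac13L\sigma|\mu|\,\ee^{-t/2}d_\mu\le L|\kappa_\mu|\,d_\mu .
\end{equation}
The series defining $Z^\beta_\mu$ converges uniformly, so its sum is continuous. For all $u,t\ge0$,
\[
 W_\mu(t)\,\ee^{-\int_u^t\chi_\mu}=W_\mu(u)\,\ee^{-\int_u^t\kappa_\mu}.
\]
In both cases of the definition, $\int_u^t\kappa_\mu\ge0$ on the range of integration. Integrating over that range gives
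\[
 W_\mu(t)\,|B_\beta(f,g)_\mu(t)|
 \le Ld_\mu\int|\kappa_\mu(u)|\,\ee^{-\left|\int_u^t\kappa_\mu\right|}\,du\le Ld_\mu .
\]
Summing over $\mu$ proves the first bound. The second follows in the same way from the second inequality in \eqref{eq:G}. Reality is preserved because $G^\beta_{(-k,j)}$ is the complex conjugate of $G^\beta_{(k,j)}$.
\end{proof}

\subsection{The fixed point}

For $J=R_0$ or $P$, Cauchy's estimate gives $|J_\mu|\le\ee^{-s_0|k|}r_0^{-j}\sup|J|$. We have $s(0)\le s_0-\delta$ and $r\ee^{s(0)}\le r_0/2$, and $R_0$ has only modes with $j\ge2$. Summing geometric series, we get
\begin{equation}\label{eq:data}
 \sum_\mu W_\mu(0)|R_{0,\mu}|\le Cr,\qquad
 \sum_\mu W_\mu(0)|P_\mu|\le C/r,
\end{equation}
with $C$ independent of $r$.

Regard $R_0$ as a family of constant curves. Put $\widetilde P_\mu(t)=\ee^{-\int_0^t\chi_\mu}P_\mu$ if $\mu$ is not mean, and $\widetilde P_\mu=0$ if it is. For modes that are not mean, $W_\mu\ee^{-\int_0^t\chi_\mu}$ decreases by Lemma~\ref{lem:weights}(b). Hence $\|R_0\|\le Cr$ and $\|\widetilde P\|\le C/r$. Let $\vartheta=1/(6L)$. Fix first $r$ and then $\varepsilon_*$ so that
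\[
 \|R_0\|\le\vartheta/4,\qquad\varepsilon_*\|\widetilde P\|\le\vartheta/4 .
\]
From now on constants may depend on $r$. Define
\begin{equation}\label{eq:T}
 \mathcal Tf=R_0+\varepsilon\widetilde P+B_{\beta(f)}(f,f),\qquad
 \beta(f)=\lambda+\partial_z\bigl(\varepsilon\overline P-\overline f(0)\bigr).
\end{equation}
The number $\beta(f)$ is real, and $|\beta(f)-\beta(g)|\le\|f-g\|$. For $\|f\|,\|g\|\le\vartheta$, Lemma~\ref{lem:bilinear} gives
\[
 \|\mathcal Tf\|\le\vartheta/2+L\vartheta^2\le\vartheta,\qquad
 \|\mathcal Tf-\mathcal Tg\|\le L(2\vartheta+\vartheta^2)\|f-g\|\le\tfrac12\|f-g\|.
\]
So $\mathcal T$ has a unique fixed point $f$ in this ball. It solves \eqref{eq:system} with $\beta=\beta(f)$.

Since $R_0$ has no oscillating modes, $\mathcal TR_0=R_0+\varepsilon\widetilde P$. Replacing $\lambda$ by $\lambda'$ changes $\mathcal T$ on the ball by at most $L\vartheta^2|\lambda-\lambda'|$. The contraction estimate therefore yields
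\begin{equation}\label{eq:small}
 \|f-R_0\|\le2|\varepsilon|\,\|\widetilde P\|,\qquad
 \|f^{(\lambda)}-f^{(\lambda')}\|\le|\lambda-\lambda'|.
\end{equation}

\subsection{Parameter selection and convergence}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Define $H^t$ and $F^t$ by \eqref{eq:ansatz}, and define $\xi$ and $e$ by
\[
 (\xi-\omega)\cdot p+(\lambda-\beta)z-e=\overline f(0)-\varepsilon\overline P .
\]
The coefficients of $z$ agree by \eqref{eq:T}. For the modes that are not mean, $f_\mu(0)=R_{0,\mu}+\varepsilon P_\mu$. Hence $H^0=H_{\xi,e,\lambda,\varepsilon}$.

For $j\le1$ we have $W_\mu(t)\ge\ee^{4\delta|\mu|+t}$ and $R_{0,\mu}=0$. By \eqref{eq:G},
\[
 \ee^{4\delta|\mu|}\,|G^\beta_\mu(t)f_\mu(t)|\le C\ee^{-t/2}\|f-R_0\|_\mu .
\]
Together with \eqref{eq:small}, this proves the bounds in (b) and the continuity of $a,b,c$. The Lipschitz dependence follows from the second inequalities in \eqref{eq:G} and \eqref{eq:small}.

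On $D_{3\delta,r}$, every $J\in\mathcal P_\mu$ is bounded by $\ee^{-\delta|\mu|}W_\mu(t)|J|$. By \eqref{eq:system} and \eqref{eq:Z}, we also have $W_\mu|\dot f_\mu|\le3\|f\|_\mu+L|\mu|d_\mu$. Thus $\sum f_\mu$ and $\sum\dot f_\mu$ converge absolutely and uniformly on $[0,\infty)\times D_{3\delta,r}$. The series \eqref{eq:ansatz} may be differentiated termwise, and summing \eqref{eq:system} gives $\partial_tH^t=\{F^t,H^t\}$.

If $j\le1$, then $f_\mu(t)\to0$ because $W_\mu(t)\to\infty$. If $j\ge2$, then $\dot f_\mu=Z^\beta_\mu(f,f)$ is integrable by \eqref{eq:Z}, so $f_\mu(t)$ has a limit $R_{*,\mu}$. These limits satisfy
\begin{equation}\label{eq:Rstar}
 \sum_{\mu:\,j\ge2}r^{j-1}\ee^{4\delta|\mu|}|R_{*,\mu}|\le\|f\|\le1 .
\end{equation}
Dominated convergence of the series completes the proof of (a).
\end{proof}

\section{The contact embedding and the invariant torus}\label{sec:embedding}

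We now prove Theorem~\ref{thm:main} with $s_*=\delta$ and $r_*=r/2$, decreasing $\varepsilon_*$ when necessary. No small divisors remain.

\subsection{Integration of the generator}

Write $g\circ(\id+h)=\sum_kg_k\ee^{ik\cdot q}\ee^{ik\cdot h}$. Multiplication by $k\cdot h$ has norm at most $|k|\,\|h\|_{2\delta}$ on $\mathcal A_{2\delta}$. Therefore, if $\|h\|_{2\delta},\|\tilde h\|_{2\delta}\le\delta$,
\begin{equation}\label{eq:compose}
\begin{aligned}
 \|g\circ(\id+h)\|_{2\delta}&\le\|g\|_{4\delta},\\
 \|g\circ(\id+h)-g\circ(\id+\tilde h)\|_{2\delta}
 &\le\delta^{-1}\|g\|_{4\delta}\|h-\tilde h\|_{2\delta}.
\end{aligned}
\end{equation}
By \eqref{eq:compose} and Proposition~\ref{prop:flow}(b), for small $\varepsilon$ the right side of
\[
 h_t=\int_t^\infty b_u\circ(\id+h_u)\,du
\]
is a $\frac12$-contraction on the real continuous curves in $\mathcal A_{2\delta}$ with $\sup_t\|h_t\|_{2\delta}\le\delta$. Let $h$ be the solution, and put
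\[
 Q_t=\id+h_t,\qquad
 \rho_t=\exp\Bigl(-\int_t^\infty c_u\circ Q_u\,du\Bigr),\qquad
 U_t=-\rho_t\int_t^\infty\rho_u^{-1}\,a_u\circ Q_u\,du .
\]
Then $h,\rho,U$ are real $C^1$ curves in $\mathcal A_{2\delta}$. They are Lipschitz in $\lambda$ by \eqref{eq:compose}, and
\[
 \|h_t\|_{2\delta}+\|\rho_t-1\|_{2\delta}+\|U_t\|_{2\delta}\le C|\varepsilon|\ee^{-t/2}.
\]
The same bounds hold for their derivatives up to order three on $\T^n_\delta$, where we may assume $\|Dh_t\|\le1/2$. Let $\Phi_t$ be the map \eqref{eq:affine} built from $(Q_t,\rho_t,U_t)$. Then
\[
 \|\Phi_t-\id\|_{C^2(D_{s_*,r_*})}\le C|\varepsilon|\ee^{-t/2},\qquad
 \Phi_t(D_{s_*,r_*})\subset D_{3\delta,r}.
\]
Set $(Q,\rho,U,\Phi)=(Q_0,\rho_0,U_0,\Phi_0)$. The estimates just obtained give (iii) and (v).

\subsection{The normal form}

Write $\Phi_t(q,p,z)=(Q_t,p_t,z_t)$, so that
\begin{equation}\label{eq:pt}
 z_t=U_t+\rho_tz,\qquad DQ_t^Tp_t=\rho_tp+D_qz_t .
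\end{equation}
Below, $a,b,c$ and their derivatives are evaluated at time $t$ and at the point $Q_t$. By construction,
\[
 \dot Q_t=-b,\qquad\dot\rho_t=c\rho_t,\qquad\dot z_t=a+cz_t .
\]
Differentiating the second identity of \eqref{eq:pt} in $t$ gives
\[
 DQ_t^T\bigl(\dot p_t-Db^Tp_t\bigr)
 =c\,(\rho_tp+D_qz_t)+DQ_t^T(Da+z_tDc).
\]
Hence $\dot p_t=Da+Db^Tp_t+z_tDc+cp_t$. Comparing with \eqref{eq:field}, we find $\partial_t\Phi_t=-X_{F^t}\circ\Phi_t$. Consequently, by the first expression in \eqref{eq:bracket},
\[
 \frac{d}{dt}\bigl(\rho_t^{-1}H^t\circ\Phi_t\bigr)
 =\rho_t^{-1}\bigl(\{F^t,H^t\}-X_{F^t}H^t-F^t_zH^t\bigr)\circ\Phi_t=0 .
\]
Equating the value at $t=0$ with the limit as $t\to\infty$ gives
\[
 \rho^{-1}H\circ\Phi=\omega\cdot p+\beta z+R_* .
\]
Also $\Phi^*\alpha=d(U+\rho z)-(\rho p+DU+zD\rho)\cdot dq=\rho\alpha$. This proves \eqref{eq:target}.

\subsection{The invariant torus}

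Since $\|Dh_0\|\le1/2$ on the convex lifted strip, $DQ$ is invertible and $Q$ is injective there. As $Q$ commutes with lattice translations, it is injective on $\T^n_\delta$. For real $q$, the contraction $\theta\mapsto q-h_0(\theta)$ has a real fixed point, so $Q$ maps $\T^n$ onto itself. Thus $Q$ is an analytic diffeomorphism of $\T^n$, joined to the identity by $\id+uh_0$, $0\le u\le1$. The function $\rho$ is the exponential of a real holomorphic function. Finally, $\Phi$ covers $Q$ and is an invertible affine map on each fibre, so it is an embedding. This completes (i) and (ii).

By the chain rule $K=j^1\mathfrak u\circ Q$, so $K^*\alpha=0$. Evaluating the normal form and its $p$ and $z$ derivatives at $y=0$ gives
\[
 H\circ K=0,\qquad H_p\circ K=DQ\,\omega,\qquad
 H_z\circ K=\beta-\omega\cdot D\log\rho .
\]
Since $\log\rho\in\mathcal A_{2\delta}$, the last identity has average $\av{H_z\circ K}=\beta$. Differentiating $H\circ j^1\mathfrak u=0$ gives $H_q+H_zD\mathfrak u=-D^2\mathfrak u\,H_p$ on the graph. There, \eqref{eq:field} becomes
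\[
 X_H=(H_p,\ D^2\mathfrak u\,H_p,\ D\mathfrak u\cdot H_p)=D(j^1\mathfrak u)\,H_p .
\]
With $H_p\circ K=DQ\,\omega$, this is $X_H\circ K=DK\,\omega$. This proves (iv), and Theorem~\ref{thm:main} follows.\qed

\section{Proof of the infinite-dimensional theorem}\label{sec:infinite}

The estimates of Section~\ref{sec:flow} rest on Lemmas~\ref{lem:bracket} and~\ref{lem:sigma} and on \eqref{eq:data}. Those of Section~\ref{sec:embedding} rest on \eqref{eq:compose} and on the bounds for derivatives. We establish these facts for countably many angles, with $\delta=\min\{1,s_0,m_0-w\}/6$. Series are treated as families of coefficients, and a product of terms is assigned to the union of their blocks, so uniqueness of expansions is never needed.

\subsection{Modes, brackets and data}

A mode is now a triple $\mu=(A,k,j)$ with $A\in\mathcal S$ and $k\in\Z^A$, of size $|\mu|=1+[A]+|k|+j$. The space $\mathcal P_\mu$ consists of the functions $J=\phi(p_A,z)\ee^{ik\cdot q}$ with $\phi$ homogeneous of degree $j$, and
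\[
 |J|=\ee^{w[A]}\sup_{|y|\le1}|\phi| .
\]
We make one exception. Terms with $k=0$ and $j\le1$ are always moved to the block $\varnothing$, and $\mathcal P_{(\varnothing,0,1)}$ is enlarged to all $b\cdot p+cz$ with $b\in V$, normed by $\|b\|_\infty+|c|$. So there are again exactly two mean modes, both of size at most $2$.

Put $|b|_*=\sup_i\ee^{-w[i]}|b_i|$. If $b$ is supported in $A$, then
\begin{equation}\label{eq:dual}
 \sup_{|y|\le1}|b\cdot p+cz|=|b|_*+|c|,\qquad
 \|b\|_\infty\le\ee^{w[A]}|b|_* .
\end{equation}
Hence moving a term to $\varnothing$ increases neither its norm nor its size. For every mode, $|J|$ dominates the supremum of the polynomial part on the unit ball. For real $q$ and $|y|\le1$ we also have $\|J_p\|_\infty\le3j|J|$ and $|J_q|_w\le|k||J|$. Thus the vector fields \eqref{eq:field} of all the series below take values in $E$, and these series may be differentiated termwise as before.

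\begin{proof}[Proof of Lemma~\ref{lem:bracket} in this setting]
Define $\mu'*\mu''=(A'\cup A'',k'+k'',j'+j''-1)$, with the block replaced by $\varnothing$ if the result is mean. Then $|\mu|\le|\mu'|+|\mu''|$ by \eqref{eq:blocks}.

If $J=b\cdot p+cz$ is mean, then $\{F,J\}=-(ik'\cdot b+(1-j')c)F$ as in \eqref{eq:eigen}, and the bound is clear. In all other cases, the first two terms of \eqref{eq:polynomial} involve only the indices in $A'\cap A''$. The restriction of an integer vector $l$ to this block has $P_w$ norm at most $\ee^{w[A'\cap A'']}|l|$. So on the unit ball \eqref{eq:polynomial} is bounded by
\[
 9\,\ee^{w[A'\cap A'']}(1+|k'|)(1+|k''|+j'')\sup|\phi|\,\sup|\psi| .
\]
Multiply by $\ee^{w[A'\cup A'']}$, use \eqref{eq:blocks}, and finish as in Section~\ref{sec:brackets}.
\end{proof}

For $J=R_0$ or $P$, symmetrize the given expansion so that the terms with indices $(A,k)$ and $(A,-k)$ are conjugate. Then expand each $J_{A,k}$ in homogeneous polynomials. The terms of $R_0$ with $j\le1$ add up to its first jet, which is zero, and we discard them. By Cauchy's estimate, the term of degree $j$ has norm at most $\ee^{w[A]}r_0^{-j}\sup_{|y|<r_0}|J_{A,k}|$. Since $w+5\delta\le m_0$ and $5\delta\le s_0$,
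\[
 \sum_\mu W_\mu(0)|J_\mu|\le|J|_{m_0,s_0,r_0}\sum_jr^{j-1}r_0^{-j}\ee^{5\delta(1+j)},
\]
where $j\ge2$ for $R_0$. This gives \eqref{eq:data}.

\subsection{The cutoff for an approximation function}

\begin{proof}[Proof of Lemma~\ref{lem:sigma} in this setting]
An oscillating mode has $[k]\le[A]$, so $|k\cdot\omega|\ge\gamma\Delta(|\mu|)^{-2}$. For $x\ge1$ put
\[
 \Theta(x)=\int_x^{x+1}\log\bigl(u^3(1+\gamma^{-2}\Delta(3u)^4)\bigr)\,du .
\]
This function is positive, continuous, strictly increasing and unbounded. It lies between the values of the integrand at $x$ and at $2x$, so $\int_1^\infty\Theta(x)x^{-2}dx<\infty$ by \eqref{eq:nonres}. For $x_0\ge3$, define $\sigma$ by
\[
 \Theta\bigl(1/\sigma(t)\bigr)=\Theta(x_0)+t/2 .
\]
Then $\sigma$ is continuous and $\sigma\le1/3$. If $\sigma|\mu|<3$, then
\[
 \sigma^{-3}(1+|k\cdot\omega|^{-2})\le\ee^{\Theta(1/\sigma)}=\ee^{\Theta(x_0)}\ee^{t/2}.
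\]
By Fubini's theorem,
\[
 \int_0^\infty\sigma\,dt=\int_0^\infty\!\!\int_{1/\sigma(t)}^\infty\frac{dx}{x^2}\,dt
 =2\int_{x_0}^\infty\frac{\Theta(x)-\Theta(x_0)}{x^2}\,dx,
\]
which is at most $\delta$ for large $x_0$.
\end{proof}

Now let $\mathcal A_s$ consist of the expansions $\sum_{A,k}g_{A,k}\ee^{ik\cdot q}$ whose coefficients are scalars, or vectors supported in $A$, with
\[
 \|g\|_s=\sum_{A,k}\ee^{w[A]+s([A]+|k|)}|g_{A,k}|_*<\infty .
\]
For scalars, $|\cdot|_*$ is the modulus. The scalar expansions form a Banach algebra by \eqref{eq:blocks}. By \eqref{eq:dual}, the sum $\sum_\mu\ee^{4\delta|\mu|}|F^t_\mu|$ bounds the $\mathcal A_{4\delta}$ norms of $a_t,b_t,c_t$.

Section~\ref{sec:flow} now applies word for word and proves Proposition~\ref{prop:flow}, with $\xi\in V$. Moreover, \eqref{eq:Rstar} gives $|R_*|_{w+4\delta,4\delta,r}\le r$, so we may take $m_*=w+4\delta$.

\subsection{The embedding and its spatial expansions}

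Let $h$ be a vector expansion in $\mathcal A_{2\delta}$, and let $B$ be a block containing $\operatorname{supp}k$. The product $k\cdot h_{A,l}$ involves only indices in $A\cap B$. Hence, by \eqref{eq:blocks},
\[
 \ee^{w[A\cup B]}|k\cdot h_{A,l}|
 \le\ee^{w[A\cup B]+w[A\cap B]}|k|\,|h_{A,l}|_*
 \le\ee^{w[B]}\,|k|\,\ee^{w[A]}|h_{A,l}|_* .
\]
Consider the closed subspace of $\mathcal A_{2\delta}$ formed by expansions all of whose blocks contain $\operatorname{supp}k$. Multiplication by $k\cdot h$ preserves this subspace and has norm at most $|k|\,\|h\|_{2\delta}$ on it. The subspace contains each term $g_{B,k}\ee^{ik\cdot q}$. Applying the exponential series to these terms and summing proves \eqref{eq:compose}. So $h_t,\rho_t,U_t$ are constructed in $\mathcal A_{2\delta}$ exactly as in Section~\ref{sec:embedding}, with the same bounds.

It remains to estimate derivatives. For scalar $g$, the coefficients of $Dg$ are $ikg_{A,k}$, of $P_w$ norm at most $|k|\ee^{w[A]}|g_{A,k}|$. For vector $h$, the coefficients of $Dh$ and $Dh^T$ are
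\[
 v\mapsto i(k\cdot v)h_{A,k}\quad\text{on }V,\qquad
 p\mapsto i(p\cdot h_{A,k})k\quad\text{on }P_w .
\]
Both have norm at most $|k|\ee^{w[A]}|h_{A,k}|_*$, by \eqref{eq:dual}. Each further derivative in $q$ costs one more factor $|k|$. Thus $Dg$, $Dh$ and $Dh^T$ have local expansions of width $3\delta/2$, and their derivatives of any fixed order have spatial expansions of width $\delta$. All of these are bounded by $C\|g\|_{2\delta}$ or $C\|h\|_{2\delta}$.

Operator-valued expansions of a given width form a Banach algebra, and the local ones form a closed subalgebra. For small $\varepsilon$, Neumann series therefore give local expansions of $DQ_t^{-1}-I$ and $DQ_t^{-T}-I$, which are transposes of each other. Consequently \eqref{eq:affine} defines maps $\Phi_t$ modelled on $E$ that are $C^1$ in $t$, Lipschitz in $\lambda$, and satisfy the $C^2$ bound of Section~\ref{sec:embedding}.

The entries of $D\Phi-I$ are finite sums of products of the expansions just listed, of scalar expansions, and of $p$ and $z$. Hence $D\Phi-I$ has a spatial expansion of width $\delta$ and norm $O(|\varepsilon|)$, with coefficients bounded on $|y|<r_*$. One more Neumann series gives the expansion of $(D\Phi)^{-1}$.

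The remaining arguments of Section~\ref{sec:embedding} use only the chain rule, the symmetry of second derivatives, the contraction principle and the inverse function theorem. All of these hold in Banach spaces. Identities between gradients hold in $P_w$ because the pairing with $V$ separates points. In particular, $D\mathfrak u\circ Q=DQ^{-T}DU$ takes values in $P_w$, and $H_z\circ K=\beta-\omega\cdot D\log\rho$ has a spatial expansion with zero mode $\beta$. This proves Theorem~\ref{thm:infinite}.\qed

\end{document}
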